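\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the ergodic theorem\\ for swap-invariant sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of integrable random variables is swap-invariant if the
first absolute moment of a linear combination of its terms does not
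change when the coefficients are permuted. Molchanov, Schmutz and Stucki
proved that the averages of such a sequence converge almost surely. We
reduce this theorem to the exchangeable case by differentiating one
absolute moment. The argument needs no symmetrisation, no convex
geometry and no results on isometries of $L^1$. It also identifies the
limit without additional assumptions, gives a necessary and sufficient
condition for $L^1$-convergence, and shows that linear combinations of
three terms suffice for almost sure convergence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For an integrable random vector $\xi$ in $\R^d$, the function
$u\mapsto\E|\langle u,\xi\rangle|$ is the support function of a convex
body, called the \emph{centred zonoid} of $\xi$, see \cite{mss,mos}.
This body retains only a part of the information about the distribution
of $\xi$. For example, it stays the same if $\xi$ is multiplied by an
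independent random variable $R$ with $\E|R|=1$.

\begin{definition}
Integrable random vectors $\xi$ and $\xi^*$ in $\R^d$ are
\emph{zonoid equivalent} if
\[
  \E|\langle u,\xi\rangle|=\E|\langle u,\xi^*\rangle|,\qquad u\in\R^d.
\]
\end{definition}

Replacing equality in distribution by zonoid equivalence in the
definition of exchangeability leads to \emph{swap-invariant} sequences.
They were introduced by Molchanov, Schmutz and Stucki, who proved that
their averages converge almost surely to an integrable random variable,
see \cite{mss}, Theorem~17. Nagel \cite{nag} used this result to obtain
representations of such sequences and an ergodic theorem for
swap-invariant random measures.

The proof in \cite{mss}, the only one known to us, divides the sequence
by $|\xi_k|$ and changes the measure so that the ratios become
exchangeable. It has three stages. Symmetric sequences with an almost
surely non-zero term are handled by extending a uniqueness theorem of
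Hardin (\cite{har}, Theorem~1.1) to vectors that contain a random sign.
The symmetry assumption is then removed by randomisation. Finally, atoms
at zero are treated by means of a theorem on homogeneous functions
(\cite{mss}, Theorem~2), which rests on a mean width computation and on
the injectivity of the cosine transform, see also \cite{mn}.

We keep the change of measure from \cite{mss} and replace all three
stages by one identity. We divide by $\xi_k$ itself, so that no random
sign is left over, and we differentiate
$\E|t\xi_k-\langle u,\xi\rangle|$ with respect to $t$. The derivative is
an affine function of the distribution function of the ratio under the
new measure. The event $\{\xi_k=0\}$ contributes a term that is constant
in $t$, and so it drops out.

The ingredients have a history. The conclusion of Lemma~\ref{lem:ratio}
below is a form of the case $p=1$ of the equimeasurability theorem of
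Plotkin, Rudin and Hardin \cite{plo,rud,har}. Recovering a distribution
by differentiating with respect to a strike is the device of Breeden and
Litzenberger \cite{bl}. Together with the Cram\'er--Wold theorem, it
explains why the lift zonoid determines a distribution, see
\cite{km,mos}. The closest earlier argument is Remark~18 in \cite{mss},
which points out a shortcut through Hardin's theorem for almost surely
positive sequences. Our observation is that the derivative can be taken
directly, whatever the signs and zeros of the denominator.

Section~\ref{sec:ratios} contains this computation, and
Section~\ref{sec:swap} deduces the ergodic theorem. The complete proof
consists of Lemma~\ref{lem:ratio} and the paragraph following
Theorem~\ref{thm:main}. It uses the Cram\'er--Wold theorem and, as does
\cite{mss}, the classical ergodic theorem for exchangeable sequences. The
rest of Section~\ref{sec:swap} recovers and extends the results of
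\cite{mss} on $L^1$-convergence and on the form of the limit.

Section~\ref{sec:triples} shows that almost sure convergence only
requires the zonoid equivalence of triples. The argument given there
dispenses with the classical ergodic theorem as well.

\section{Distributions of ratios}
\label{sec:ratios}

Throughout the paper, $x/0=0$ and $\sign 0=0$.

\begin{lemma}
\label{lem:ratio}
If $(\alpha,\xi)$ and $(\alpha^*,\xi^*)$ are zonoid equivalent random
vectors in $\R\times\R^d$, then
\[
  \E\bigl[|\alpha|\,g(\xi/\alpha)\bigr]
  =\E\bigl[|\alpha^*|\,g(\xi^*/\alpha^*)\bigr]
\]
for each measurable function $g:\R^d\to\R_+$.
\end{lemma}

\begin{proof}
Define a finite measure on $\R^d$ by
$\mu(B)=\E[|\alpha|\one_{\xi/\alpha\in B}]$. For real $a$ and $b$, the
function $t\mapsto|ta-b|$ has the right derivative
$|a|(2\cdot\one_{b/a\le t}-1)$, also if $a=0$, and its difference
quotients are bounded by $|a|$. By dominated convergence,
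\begin{equation}
\label{eq:derivative}
  \frac{\mathrm{d}^+}{\mathrm{d}t}\,
  \E\bigl|t\alpha-\langle u,\xi\rangle\bigr|
  =2\mu\{x:\langle u,x\rangle\le t\}-\E|\alpha|,
  \qquad u\in\R^d,\ t\in\R.
\end{equation}
The left-hand side and $\E|\alpha|$ are the same for
$(\alpha^*,\xi^*)$. Hence $\mu$ and the corresponding measure $\mu^*$
agree on all half-spaces. They therefore have the same Fourier transform
and coincide (the Cram\'er--Wold theorem). It remains to integrate $g$.
\end{proof}

The theorem on homogeneous functions from \cite{mss} is not needed
below, but it follows at once.

\begin{corollary}
If $\xi$ and $\xi^*$ are zonoid equivalent, then $\E f(\xi)=\E f(\xi^*)$
for each measurable $f:\R^d\to\R_+$ such that $f(tx)=|t|f(x)$ for all
$t\in\R$ and $x\in\R^d$.
\end{corollary}

\begin{proof}
Put $g_k(y)=f(y)\one_{y_1=\cdots=y_{k-1}=0}$. Considering the first
non-zero coordinate of $x$ shows that
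$f(x)=\sum_{k=1}^d|x_k|\,g_k(x/x_k)$. Apply Lemma~\ref{lem:ratio} to
$(\xi_k,\xi)$ and $(\xi_k^*,\xi^*)$ for each $k$.
\end{proof}

\section{Swap-invariant sequences}
\label{sec:swap}

\begin{definition}
A sequence $\xi=(\xi_1,\xi_2,\ldots)$ of integrable random variables is
\emph{swap-invariant} if $(\xi_1,\ldots,\xi_d)$ and
$(\xi_{\pi(1)},\ldots,\xi_{\pi(d)})$ are zonoid equivalent for each
$d\ge1$ and each permutation $\pi$ of $\{1,\ldots,d\}$.
\end{definition}

Setting some coefficients to zero shows that any two $d$-tuples of terms
of $\xi$, each with distinct indices, are then zonoid equivalent. In
particular, $c=\E|\xi_k|$ does not depend on $k$. We exclude the trivial
case $c=0$.

\begin{example}[See \cite{dac} and \cite{mss}, Example~14]
\label{ex:disjoint}
Let the events $\{\xi_i\ne0\}$, $i\ge1$, be disjoint, and let
$\E|\xi_i|=1$ for all $i$. Then $\E|\sum u_i\xi_i|=\sum|u_i|$, so that
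$\xi$ is swap-invariant. It is not exchangeable, since
$\P(\xi_i\ne0)\to0$.
\end{example}

For a random sequence $\eta$, write
$\bar\eta_n=n^{-1}(\eta_1+\cdots+\eta_n)$. Let $\sE_\eta$ be the
$\sigma$-algebra of events $\{\eta\in B\}$, where $B$ is a Borel set
invariant under finite permutations of coordinates. The following result
is classical, see \cite{kal02}, Theorem~10.6, and \cite{kal05},
Corollary~1.6.

\begin{theorem}
\label{thm:classical}
If $\eta$ is exchangeable and $\E|\eta_1|<\infty$, then
$\bar\eta_n\to\E(\eta_1\mid\sE_\eta)$ almost surely and in $L^1$.
\end{theorem}

For each $k\ge1$, define a probability measure $\P^k$, with expectation
$\E_k$, and a sequence $\eta^k$ by
\[
  \frac{\mathrm{d}\P^k}{\mathrm{d}\P}=\frac{|\xi_k|}{c},\qquad
  \eta^k=\Bigl(\frac{\xi_{k+1}}{\xi_k},\frac{\xi_{k+2}}{\xi_k},
  \ldots\Bigr).
\]
Note that ``$\P^k$-a.s.'' means the same as ``$\P$-a.s.\ on
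$\{\xi_k\ne0\}$''.

\begin{theorem}
\label{thm:main}
If $\xi$ is swap-invariant, then $\bar\xi_n$ converges almost surely to
an integrable random variable $X$.
\end{theorem}

\begin{proof}
Fix $k$. Apply Lemma~\ref{lem:ratio} to
$(\xi_k,\xi_{k+1},\ldots,\xi_{k+d})$ and to the same vector with its last
$d$ components permuted. This shows that $\eta^k$ is exchangeable under
$\P^k$. Since $\E_k|\eta^k_1|\le\E|\xi_{k+1}|/c=1$,
Theorem~\ref{thm:classical} yields that $\bar\eta^k_n$ converges
$\P^k$-a.s. On $\{\xi_k\ne0\}$ we have
\begin{equation}
\label{eq:split}
  \bar\xi_{k+n}=\frac{\xi_1+\cdots+\xi_k}{k+n}
  +\frac{n}{k+n}\,\xi_k\bar\eta^k_n .
\end{equation}
Thus $\bar\xi_n$ converges almost surely on each of the events
$\{\xi_k\ne0\}$, and it vanishes outside their union. The limit satisfies
$\E|X|\le c$ by Fatou's lemma.
\end{proof}

Two sufficient conditions for $L^1$-convergence are given in \cite{mss},
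Theorem~19. The next result contains both and shows that the behaviour
seen in Example~\ref{ex:disjoint} is the only obstruction. Denote by
$L_j$ the event that $\xi_j$ is the only non-zero term of the sequence.

\begin{theorem}
\label{thm:L1}
If $\xi$ is swap-invariant, then
\[
  \lim_{n\to\infty}\E|\bar\xi_n-X|=\E\bigl[|\xi_1|\one_{L_1}\bigr].
\]
Hence $\bar\xi_n\to X$ in $L^1$ if and only if $\P(L_1)=0$. This is the
case if $\xi_k\ne0$ a.s.\ for some $k$, or if $\xi$ is uniformly
integrable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classical} and \eqref{eq:split},
$\bar\eta^k_n\to X/\xi_k$ in $L^1(\P^k)$, and
\begin{equation}
\label{eq:local}
  \E\bigl[|\bar\xi_{k+n}-X|\one_{\xi_k\ne0}\bigr]
  \le\frac{2kc}{k+n}+c\,\E_k\bigl|\bar\eta^k_n-X/\xi_k\bigr|\to0
  \qquad\text{as }n\to\infty.
\end{equation}
Lemma~\ref{lem:ratio} with $g=\one_{\{0\}}$ shows that, for distinct
indices $j,i_1,\ldots,i_m$, the number
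\[
  \delta_m=\E\bigl[|\xi_j|\one_{\xi_{i_1}=\cdots=\xi_{i_m}=0}\bigr]
\]
depends only on $m$. Letting $i_1,i_2,\ldots$ run through all indices
other than $j$, we see that $\delta=\lim\delta_m$ equals
$\E[|\xi_j|\one_{L_j}]$ for every $j$.

The events $L_j$ are disjoint, and on $L_j$ we have $X=0$ and
$\bar\xi_n=\xi_j/n$ for $n\ge j$. Therefore
$\E|\bar\xi_n-X|\ge\delta$ for all $n$. For the upper bound, put
$N_m=\{\xi_1=\cdots=\xi_m=0\}$. Then
$\E[|\bar\xi_n|\one_{N_m}]\le\delta_m$, and \eqref{eq:local} with
$k=1,\ldots,m$ gives
\[
  \limsup_{n\to\infty}\E|\bar\xi_n-X|
  \le\delta_m+\E\bigl[|X|\one_{N_m}\bigr].
\]
The right-hand side tends to $\delta$ as $m\to\infty$, since $X=0$ on
$\bigcap_m N_m$.

If $\xi_k\ne0$ a.s., then $\P(L_{k+1})=0$, whence $\delta=0$. If $\xi$ is
uniformly integrable, then $\delta=0$ because $\P(L_j)\to0$.
\end{proof}

The limit vanishes where all terms vanish. The following result
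identifies it everywhere else. For positive sequences and $k=1$, it
reduces to \cite{mss}, Proposition~22.

\begin{theorem}
\label{thm:limit}
If $\xi$ is swap-invariant, then, for each $k\ge1$,
\[
  X=\xi_k\,
  \frac{\E(\xi_{k+1}\sign\xi_k\mid\sE_{\eta^k})}
       {\E(|\xi_k|\mid\sE_{\eta^k})}
  \qquad\text{a.s.\ on }\{\xi_k\ne0\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classical} and \eqref{eq:split},
$X=\xi_k\E_k(\eta^k_1\mid\sE_{\eta^k})$ holds $\P^k$-a.s. Now take
$Y=\eta^k_1$ in Bayes' formula
\begin{equation}
\label{eq:bayes}
  \E_k(Y\mid\sG)=\frac{\E(|\xi_k|Y\mid\sG)}{\E(|\xi_k|\mid\sG)}
  \qquad\P^k\text{-a.s.},
\end{equation}
which is valid for each $\P^k$-integrable $Y$ and each
sub-$\sigma$-algebra $\sG$.
\end{proof}

For symmetric sequences, we recover the formula of \cite{mss},
Theorem~21.

\begin{corollary}
\label{cor:symmetric}
Let $\xi$ be swap-invariant and distributed as $-\xi$, with $\xi_1\ne0$
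a.s. Put $\tilde\xi=(\xi_2/|\xi_1|,\xi_3/|\xi_1|,\ldots)$. Then
\[
  X=|\xi_1|\,
  \frac{\E(\xi_2\mid\sE_{\tilde\xi})}{\E(|\xi_1|\mid\sE_{\tilde\xi})}
  \qquad\text{a.s.}
\]
\end{corollary}

\begin{proof}
Replacing $\xi$ by $-\xi$ preserves $|\xi_1|$ and $\eta^1$ and reverses
$s=\sign\xi_1$. So $(s,\eta^1)$ and $(-s,\eta^1)$ have the same
distribution under $\P^1$, which makes $s$ independent of $\eta^1$. Hence
$\tilde\xi=s\eta^1$ is exchangeable under $\P^1$. Apply
Theorem~\ref{thm:classical} to $\tilde\xi$, and then use
\eqref{eq:bayes}.
\end{proof}

If $\xi$ is not symmetric, Corollary~\ref{cor:symmetric} can be applied
to $\varepsilon\xi$ with an independent symmetric sign $\varepsilon$. The
limit is then $\varepsilon X$, and one obtains \cite{mss}, Corollary~23.

\section{Zonoid equivalence of triples}
\label{sec:triples}

Lemma~\ref{lem:ratio} with $d=2$ controls the distributions of pairs of
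ratios. Pairs are enough for the strong law of large numbers, as shown by
Etemadi and Kaminski \cite{ek}. We include a proof, which follows
Etemadi's method \cite{ete} of truncation and geometric subsequences.

\begin{proposition}
\label{prop:pairs}
Let $\eta_1,\eta_2,\ldots$ be integrable random variables such that all
pairs $(\eta_i,\eta_j)$, $i\ne j$, have the same distribution. Then
$\bar\eta_n$ converges almost surely to a finite limit.
\end{proposition}

\begin{proof}
Passing to positive and negative parts, assume that $\eta_i\ge0$. Put
\[
  Y_{n,m}=\frac1n\sum_{i=1}^n(\eta_i\wedge m),\qquad
  a_m=\E(\eta_1\wedge m)^2,\qquad
  b_m=\E\bigl[(\eta_1\wedge m)(\eta_2\wedge m)\bigr].
\]
For $n\le l$ we have $\E[Y_{n,m}Y_{l,m}]=b_m+(a_m-b_m)/l$, whence
\[
  \E(Y_{n,m}-Y_{l,m})^2=(a_m-b_m)\Bigl(\frac1n-\frac1l\Bigr)
  \le\frac{a_m}{n}.
\]
Thus $Y_{n,m}$ has an $L^2$-limit $Z_m$ as $n\to\infty$, and
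$\E(Y_{n,m}-Z_m)^2\le a_m/n$. Since $Z_m\le Z_{m+1}$ a.s.\ and
$\E Z_m\le\E\eta_1$, the variables $Z_m$ increase almost surely to a
finite limit $Z$.

Fix $\rho>1$ and let $D=\{\lceil\rho^j\rceil:j\ge1\}$. Summing geometric
series over $n\le x$ and over $n>x$ gives
$\sum_{n\in D}(x\wedge n)^2/n\le C_\rho x$ for all $x\ge0$, so that
$\sum_{n\in D}a_n/n<\infty$. Furthermore,
\[
  \E(Y_{n,n}-Z_n)^2\le\frac{a_n}{n},\qquad
  \P(Y_{n,n}\ne\bar\eta_n)\le n\,\P(\eta_1>n)\le\frac{a_n}{n}.
\]
By the Borel--Cantelli lemma, $\bar\eta_n\to Z$ a.s.\ along $D$. As
$n\bar\eta_n$ is non-decreasing and the ratio of consecutive elements of
$D$ tends to $\rho$,
\[
  Z/\rho\le\liminf_{n\to\infty}\bar\eta_n
  \le\limsup_{n\to\infty}\bar\eta_n\le\rho Z\qquad\text{a.s.}
\]
Let $\rho\downarrow1$ along a sequence.
\end{proof}

\begin{theorem}
\label{thm:triples}
Let $\xi_1,\xi_2,\ldots$ be integrable random variables such that all
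triples $(\xi_k,\xi_i,\xi_j)$ with distinct indices are zonoid
equivalent. Then $\bar\xi_n$ converges almost surely to an integrable
random variable.
\end{theorem}

\begin{proof}
Again $c=\E|\xi_k|$ does not depend on $k$, and we may assume that $c>0$.
By Lemma~\ref{lem:ratio}, all pairs $(\eta^k_i,\eta^k_j)$, $i\ne j$, have
the same distribution under $\P^k$. Repeat the proof of
Theorem~\ref{thm:main} with Proposition~\ref{prop:pairs} in place of
Theorem~\ref{thm:classical}.
\end{proof}

The assumption of Theorem~\ref{thm:triples} is strictly weaker than
swap-invariance.

\begin{example}
Let $\xi_i$, $i\ne4$, be independent symmetric signs, and let
$\xi_4=\xi_1\xi_2\xi_3$. Any three terms are independent symmetric signs,
so Theorem~\ref{thm:triples} applies. However,
$\E|\xi_1+\xi_2+\xi_3+\xi_4|=1$, while
$\E|\xi_1+\xi_2+\xi_3+\xi_5|=3/2$.
\end{example}

\end{document}
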